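# Thermalization of all states in a closed system of interacting fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ fermionic orbitals. Some of them form small interacting systems, others form an ideal reservoir, and all are coupled by a hopping matrix from the Lorentzian ensemble. The total system is finite and isolated. Its two-body interaction has a fixed strength, at most one seventh of the width of the hopping band. We show that, with probability tending to one, every eigenstate is thermal. Moreover, every initial state spends most of its time in equilibrium, on any interval longer than a constant independent of $N$. Here thermal means that all parts have the states they would have in contact with an infinite Fermi reservoir, at one common temperature and chemical potential. We do not express these two parameters through the total energy.

The proof turns the disorder average into a repeated interaction system whose chain is in an arbitrary quasi-free state. It then shows that only the Fermi–Dirac states pass through the small systems unchanged. No weak coupling or kinetic limit is taken.

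## 1 Introduction

The rigorous theory of open quantum systems describes a small system in contact with infinite environments. It returns to equilibrium when coupled to one thermal reservoir [JP], and it reaches a stationary state when coupled to several [FMU]. Bruneau, Joye and Merkli [BJM] construct the asymptotic state when a Fermi reservoir and a chain of repeated interactions act together. In all these results the environment is infinite and its state is prescribed. They leave open whether a finite isolated system can act as its own reservoir, and why that reservoir should be thermal.

For a finite system this is a question about eigenvectors. The *eigenstate thermalization hypothesis* (ETH) [De, Sr] asserts that the eigenstates of an interacting Hamiltonian are thermal. Its weak form allows a small fraction of exceptions. It is known in great generality [BKL, Mo], but it also holds for ideal gases, and states far from equilibrium can be carried by the exceptions. Its strong form allows none, and implies that all initial states thermalize. The strong form is known for Wigner matrices [CES], which have no few-body structure. There are results for selected observables of free fermions [ST, Ta1, Ta2], for their perturbations by generic matrices on the many-body space [RSTTV], and for certain Clifford circuits [Ts]. We know of no published proof that all eigenstates of an interacting two-body Hamiltonian, at fixed coupling, have the thermal form.

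In the present work we give such a proof, in the macroscopic formulation of [GHLT], for a model with random hopping. The proof reduces the closed system to an open one of the kind considered in [BJM]. The chain of repeated interactions is not part of the model: it is produced by the disorder average. The results are stated in Section 1.2 and illustrated in Section 1.3.

Several ingredients come from elsewhere. Bounding all eigenvectors at once by a first moment is suggested by the work of Backhausz and Szegedy on random regular graphs [BS]. Products of propagated projections are used for eigenfunctions in [An, DJ], and expansions in faults are used in [TB]. Lemma 2.3 is an inequality related to the color–flavor transformation [Zi] and to the postselection technique [CKR]. Lemmas 3.1 and 3.2 are elementary versions of known results on continuous limits of repeated interactions [AP] and on Møller automorphisms [BM, FMU]. What is new is the reduction itself and its combination with the rigidity statement, Proposition 3.3.

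### 1.1 Description of the system

We write $\Gamma$ and $\mathrm d\Gamma$ for second quantization. Annihilation operators are antilinear in their argument.

(A) *Cells.* Fix $\kappa>0$ and a finite set of *types*. A cell of type $\alpha$ has $m=m_\alpha$ orbitals and the self-adjoint Hamiltonian
$$H_\alpha=\sum_{i=1}^m E_i\,c_i^*c_i+V_\alpha,\qquad V_\alpha=\frac14\sum_{i,j,k,l} v_{ijkl}\,c_i^*c_j^*c_kc_l ,$$
where $v$ is antisymmetric in $(i,j)$ and in $(k,l)$. Set
$$F_i(c)=[c_i,V_\alpha]=\frac12\sum_{j,k,l}v_{ijkl}\,c_j^*c_kc_l,\qquad \lambda_\alpha=\max_i\frac12\sum_{j,k,l}|v_{ijkl}| .$$

(B) *The closed system.* We group $N$ orbitals into cells in a non-random way, and let $H_0$ be the sum of the cell Hamiltonians. The total Hamiltonian, on the Fock space over $\mathbb C^N$, is
$$H=H_0+\mathrm d\Gamma(h),\qquad h=-i\kappa\,\frac{1+u}{1-u},\tag{1.1}$$
where $u$ is Haar distributed in $U(N)$. Equivalently, $h$ has density proportional to $\det(\kappa^2+h^2)^{-N}$. This is the Lorentzian ensemble, which has the same local statistics as the Gaussian one [Br]. Its density of states is the one used in the mean-field theory of [GK]. We make two assumptions.

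- **H1** $\lambda_\alpha\le\kappa/7$ for every type.
- **H2** There are $p>0$, a type $\mathcal R$ with $m=1$, and a type $\mathcal S$ with $V_{\mathcal S}\neq0$, such that there are at least $pN$ cells of each of these two types.

The one-orbital cells form the ideal reservoir, and the cells of type $\mathcal S$ are the small interacting systems.

(C) *Equilibrium states of a cell.* These are defined by coupling a single cell to infinite wide-band reservoirs, in the input–output form of [GC]. Let $\mathfrak A_\alpha$ be the CAR algebra over $L^2(\mathbb R)\otimes\mathbb C^m$, with generators $a_i(g)$ and free dynamics $\theta_ta_i(g)=a_i(g(\cdot-t))$. The one-particle energy is $i\partial_t$. Put
$$\chi_i(s)=\sqrt{2\kappa}\,e^{-(\kappa-iE_i)s}1_{s>0},\qquad c_i^0(t)=a_i(\chi_i(t-\cdot)),$$
so that $\|c^0_i(t)\|=1$. The orbitals of the coupled cell solve
$$\hat c_i(t)=c_i^0(t)-i\int_{-\infty}^te^{-(\kappa+iE_i)(t-s)}F_i(\hat c(s))\,ds.\tag{1.2}$$
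By H1, the right side maps the ball $\sup_{i,t}\|\hat c_i(t)\|\le3/2$ into itself, with Lipschitz constant $27/28$. So (1.2) has a unique solution in this ball, and $\hat c(t)=\theta_t\hat c(0)$.

The $\hat c_i(0)$ satisfy the CAR (Section 3.1). For a cell observable $A$, let $\hat A$ be obtained by substituting $\hat c_i(0)$ for $c_i$. For an operator $0\le\gamma\le1$ on $L^2(\mathbb R)$, let $\omega_\gamma$ be the gauge-invariant quasi-free state with
$$\omega_\gamma(a_i^*(g)a_j(g'))=\delta_{ij}\langle g',\gamma g\rangle,$$
and put $\rho^\alpha_\gamma(A)=\omega_\gamma(\hat A)$. We identify a function $f$ with the operator $f(i\partial_t)$.

Let $\mathcal F$ consist of the Fermi–Dirac functions
$$f(y)=(1+e^{\beta y-\nu})^{-1},\qquad\beta,\nu\in\mathbb R,$$
together with their limits, which are $0$, $1$ and the indicators of half-lines. The $\rho_f^\alpha$ with $f\in\mathcal F$ are the *equilibrium states* of the cell. For $\nu=\beta\mu$, the state $\rho_f^\alpha$ is the restriction to the cell of the $(\beta,\mu)$-KMS state of the coupled open system (Section 3.1).

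### 1.2 Thermalization of all states

Fix a finite set $\mathcal L$ of *labels*. Each label $\ell$ carries a type $\alpha_\ell$ and an even self-adjoint observable $A_\ell$ of that type, with $\|A_\ell\|\le1$. A *labelling* gives each cell $x$ a label of its type, and hence an observable $A_x$. If $N_\ell$ cells have the label $\ell$, we put
$$M_\ell=\frac1N\sum_{x\text{ with label }\ell}A_x,\qquad m_\ell(f)=\frac{N_\ell}N\,\rho_f^{\alpha_\ell}(A_\ell).$$
The $M_\ell$ commute. The *non-equilibrium projection* $P_\varepsilon$ is their joint spectral projection onto the set where
$$\inf_{f\in\mathcal F}\ \max_{\ell\in\mathcal L}\,|M_\ell-m_\ell(f)|>\varepsilon .$$
The same $f$ has to fit all labels.

**Theorem 1.1 (Thermalization of all states).** *Assume H1 and H2, and fix $\mathcal L$ and $\varepsilon>0$. There is a $T<\infty$, independent of $N$, such that for large $N$ the following holds with probability at least $1-e^{-\sqrt N}$. For every labelling and every $t\ge T$,*
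$$\Big\|\frac1t\int_0^te^{isH}P_\varepsilon\,e^{-isH}\,ds\Big\|\le\varepsilon.\tag{1.3}$$
*In particular, $\langle\psi,P_\varepsilon\psi\rangle\le\varepsilon$ for every normalized eigenvector $\psi$ of $H$.*

The labelling may depend on $h$ and on the state. This gives a statement about individual cells. We measure the distance between two states of a cell by the supremum over even self-adjoint observables of norm at most one.

**Corollary 1.2.** *Assume H1 and H2, and fix $\varepsilon>0$. There is a $T$ such that for large $N$ the following holds with probability at least $1-e^{-\sqrt N}$. Let $\bar\rho$ be any eigenstate, or the time average of any initial state over $[0,t]$ with $t\geq T$. Then there is a probability measure $\pi$ on $\mathcal F$ such that the restrictions $\bar\rho_x$ to the cells satisfy*
$$\frac1N\sum_x\Big\|\bar\rho_x-\int\rho_f^{\alpha(x)}\,d\pi(f)\Big\|\le\varepsilon .$$

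**Remarks.** 1. Estimate (1.3) is in operator norm. It involves no assumption on the energy, entropy or correlations of the initial state.

2. The theorem does not determine $f$ from the total energy. The extreme eigenvalues of $h$ are of order $N$, so a single particle can carry a macroscopic energy without affecting the $M_\ell$. Superpositions of different equilibria and a slow drift of $f$ in time are not excluded.

3. The proof uses H1 only for $\mathcal S$ and for the types with some $A_\ell\ne0$. Unobserved cells may interact arbitrarily strongly. We do not treat Gaussian hopping, or systems in which all interacting cells violate H1.

### 1.3 An explicit example

Take a positive fraction of free orbitals at each of finitely many energies. Take also a positive fraction of pairs of orbitals with interaction $U\,c_1^*c_1c_2^*c_2$. Then H1 and H2 hold for $0<|U|\le\kappa/7$.

By Theorem 1.1, in every eigenstate, and at most times for every initial state, the density of particles on the free orbitals of energy $E$ is close to
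$$\frac\kappa\pi\int\frac{f(y)\,dy}{(y-E)^2+\kappa^2},$$
with one Fermi–Dirac function $f$ for all $E$. The pairs are in the state $\rho_f$ with the same $f$. Two parts of the reservoir prepared at different temperatures therefore come to a common one, which is the zeroth law. The interaction is essential: for $U=0$ the occupation numbers of the one-particle eigenmodes are conserved and arbitrary.

## 2 Proof of Theorem 1.1

Two positive integers $\tau$ and $J$ will be fixed in Proposition 2.4. Constants $C$ may depend on them, but not on $N$.

### 2.1 Histories

Given a labelling, a *macrostate* specifies, for each label and each eigenvalue of $A_\ell$, the number of cells with that label on which $A_x$ takes that value. There are at most $N^C$ macrostates. The projection $\Pi$ of a macrostate fixes the values of the $M_\ell$, so either $\Pi\le P_\varepsilon$ or $\Pi P_\varepsilon=0$. A *history* is a sequence $\Pi_1,\dots,\Pi_J$ of such projections. It is *bad* if $\Pi_j\le P_\varepsilon$ for at least $\varepsilon J/4$ indices.

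**Proposition 2.1.** *There are $\tau$ and $J$ such that for large $N$, with probability at least $1-e^{-\sqrt N}$, all bad histories of all labellings satisfy*
$$\big\|\Pi_Je^{-i\tau H}\cdots\Pi_1e^{-i\tau H}\big\|\le e^{-\sqrt N}.$$

**Proof of Theorem 1.1, given Proposition 2.1.** The polynomial
$$Z(z)=\big((1-P_\varepsilon+zP_\varepsilon)e^{-i\tau H}\big)^J$$
is unitary for $|z|=1$. Its coefficients of degree at least $\varepsilon J/4$ are sums over at most $N^C$ bad histories, so their norms are $o(1)$. After removing them we have a polynomial of degree less than $\varepsilon J/4$, bounded by $1+o(1)$ on the unit circle. Bernstein's inequality, applied to its matrix elements, gives $\|Z'(1)\|\le\varepsilon J/2$ for large $N$. Now
$$Z'(1)=e^{-iJ\tau H}\sum_{j=1}^Je^{ij\tau H}P_\varepsilon e^{-ij\tau H}.$$
Conjugate the sum by $e^{isH}$ and integrate over an interval of length $\tau$. It follows that the integral of $e^{isH}P_\varepsilon e^{-isH}$ over any interval of length $T=J\tau$ has norm at most $\varepsilon T/2$. At most $2t/T$ such intervals cover $[0,t]$. ∎

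**Proof of Corollary 1.2.** Let $\varepsilon'=\varepsilon/6$. Take for $\mathcal L$ an $\varepsilon'$-net in the unit ball of even self-adjoint observables of each type, and apply Theorem 1.1 with $\varepsilon''=\varepsilon'/|\mathcal L|$. For every labelling,
$$\sum_\ell M_\ell\le\sup_f\sum_\ell m_\ell(f)+\varepsilon'+2P_{\varepsilon''}.$$
Rounding arbitrary $A_x$ in the unit balls to the net, we get
$$\frac1N\sum_x\bar\rho_x(A_x)\le\sup_{f\in\mathcal F}\frac1N\sum_x\rho^{\alpha(x)}_f(A_x)+5\varepsilon'.$$
By the Hahn–Banach theorem, $(\bar\rho_x)_x$ is within $5\varepsilon'$ of the convex hull of the families $(\rho_f^{\alpha(x)})_x$. ∎

### 2.2 A discrete dynamics

Let $\delta$ be the power of $2$ with $\delta\le N^{-1/4}<2\delta$. Add an auxiliary mode $d_i$ to each orbital $c_i$. We call the Fock space of these $2N$ modes the *memory*. Put $r=e^{-\kappa\delta}$ and $r'=\sqrt{1-r^2}$, and let $B$ be the second quantized unitary with
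$$B^*c_iB=rc_i+r'd_i,\qquad B^*d_iB=-r'c_i+rd_i .$$
Let $\Gamma(u)_d$ denote $\Gamma(u)$ acting on the auxiliary modes. To a history we associate
$$W=\Pi_JU^{\tau/\delta}\cdots\Pi_1U^{\tau/\delta},\qquad U=\Gamma(u)_d\,B\,e^{-i\delta H_0}.\tag{2.1}$$

A *fault* is a product of at most four Majorana operators of the memory, inserted somewhere in (2.1), possibly at an intermediate time within a factor $e^{-i\delta H_0}$. A pattern $\varphi$ of faults turns $W$ into an operator $W_\varphi$. A cell is *faulty* if one of its modes $c_i,d_i$ occurs in a fault. Put $L=\lceil N\delta^{1/32}\rceil$, so that $L\log N=o(N)$.

**Lemma 2.2.** *There is a non-random measure $\mu_N$, of total mass $e^{o(N)}$, on the patterns with at most $2JL$ faults, with the following property. For large $N$, with probability at least $1-e^{-2\sqrt N}$, all histories of all labellings satisfy*
$$\big\|\Pi_Je^{-i\tau H}\cdots\Pi_1e^{-i\tau H}\big\|\le e^{-2\sqrt N}+\int\|W_\varphi\|\,d\mu_N(\varphi).$$

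**Proof.** We have $\Gamma(u)_dB=\Gamma(w)$. Along the eigenvalues $z$ of $u$, the unitary $w$ splits into the blocks
$$w(z)=\begin{pmatrix}r&r'\\-r'z&rz\end{pmatrix}.$$
Let $h(z)=-i\kappa(1+z)/(1-z)$ and suppose that $|1-z|\ge\delta^{1/8}$. The vector $v=(1,v_2)$ with $v_2=-r'z/(1-z)=O(\delta^{3/8})$ satisfies
$$w(z)v=\Big(r-\frac{r'^2z}{1-z},\ (1-(1-r)z)v_2\Big)=e^{-i\delta h(z)}v+O(\delta^{5/4}).$$
Hence, with $e_1=(1,0)$,
$$\|w(z)^ke_1-e^{-ith(z)}e_1\|\le C\delta^{1/4}\qquad\text{for }|t|\le\tau,\ |t-k\delta|\le\delta.\tag{2.2}$$
The number of eigenvalues with $|1-z|<\delta^{1/8}$ has mean at most $N\delta^{1/8}/2$. It is distributed as a sum of independent Bernoulli variables, as is every counting function of a determinantal process with Hermitian kernel [HKPV]. By Chernoff's bound it is at most $N\delta^{1/8}$, with the required probability. We work on this event.

For $k\delta\le t<(k+1)\delta$ put
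$$H_0(t)=e^{it\,\mathrm d\Gamma(h)}H_0e^{-it\,\mathrm d\Gamma(h)},\qquad H_0'(t)=\Gamma(w)^{-k}H_0\Gamma(w)^k .$$
These generate $e^{-i\tau H}$ and $U^{\tau/\delta}$ in their respective interaction pictures. Let $\mathbf e_i$ be the basis vectors of the orbitals. By (2.2) and the Cauchy–Schwarz inequality,
$$\|H_0(t)-H_0'(t)\|\le C\sum_{i=1}^N\|(e^{ith}-w^{-k})\mathbf e_i\|\le CN\delta^{1/16}.$$
Estimate (2.2) also shows that $w(z)^{\tau/\delta}$ is within $C\delta^{1/4}$ of a diagonal unitary with first entry $e^{-i\tau h(z)}$. So there are a unitary $u'$ on the auxiliary modes and a self-adjoint $Y$ with
$$e^{-i\tau h}\oplus u'=e^{-iY}w^{\tau/\delta},\qquad\|\mathrm d\Gamma(Y)\|\le\|Y\|_1\le CN\delta^{1/8}.$$

Replacing $e^{-i\tau H}$ by $e^{-i\tau H}\Gamma(u')_d$ does not change the norm to be estimated. In each of these $J$ factors, expand $e^{-i\,\mathrm d\Gamma(Y)}$ in powers of $\mathrm d\Gamma(Y)$, and the interaction picture propagator in a Dyson series in $H_0(t)-H_0'(t)$. The terms of order $q$ have norm at most $(CN\delta^{1/16})^q/q!$. Truncating all series at order $L$ therefore causes an error at most $C2^{-L}\le e^{-2\sqrt N}$.

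What remains is a sum of integrals of the product (2.1), with at most $2JL$ insertions. Each insertion is a polynomial of degree at most four in the memory modes, of norm at most $CN$. Expand it in Majorana monomials. There are at most $(4N+1)^4$ of them, and they are orthonormal for the normalized trace, so the coefficients are bounded by $CN$. Replacing the coefficients by this bound defines $\mu_N$. Its mass is at most $N^{CL}$. ∎

### 2.3 Reduction to a repeated interaction system

Let $n=J\tau/\delta$. Introduce a chain of fresh modes $a_{i,k}$, $1\le i\le N$, $1\le k\le n$, with Fock space $\mathfrak F$ over $\mathbb C^N\otimes\mathbb C^n$. The even unitary
$$R_k=\exp\Big(\frac\pi2\sum_i(d_i^*a_{i,k}-a_{i,k}^*d_i)\Big)$$
satisfies $R_k^*d_iR_k=a_{i,k}$ and $R_k^*a_{i,k}R_k=-d_i$. Let $\mathbf W$ be obtained from $W_\varphi$ by replacing the $k$-th factor $\Gamma(u)_d$ by $R_k$, for every $k$. This operator does not depend on $u$. Apart from the projections and the faults, it describes independent cells, each interacting successively with the elements of its own chain.

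We place the memory first in the Jordan–Wigner ordering. Then
$$W_\varphi=\mathrm{Tr}_{\mathfrak F}\big(\mathbf W\,\Gamma(u\otimes1)\big).\tag{2.3}$$
Indeed, for one pair of modes $(d,a)$, the operator $R$ fixes the empty and the doubly occupied state and has zero diagonal entries on the two others. So $\mathrm{Tr}_a(R\,z^{a^*a})=z^{d^*d}$. Diagonalizing $u$ gives $\mathrm{Tr}_k(R_k\Gamma(u)_k)=\Gamma(u)_d$, and (2.3) follows by tracing out the elements $k=n,\dots,1$ in turn.

For an $n\times n$ matrix $0\le\gamma\le1$, let $\varrho_\gamma$ be the quasi-free density matrix on $\mathfrak F$ with covariance $1\otimes\gamma$. Put
$$\xi=(4^{-N}1\otimes\varrho_\gamma)^{1/2},\qquad\Phi_\gamma(\mathbf W)=\mathrm{Tr}(\mathbf W^*\xi\,\mathbf W\xi)=\|\xi^{1/2}\mathbf W\xi^{1/2}\|_2^2 ,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For unitary $\mathbf W$, the number $\Phi_\gamma(\mathbf W)$ is the overlap of the state $\xi^2$ with its own evolution.

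**Lemma 2.3.** *For every operator $\mathbf W$ that does not depend on $u$,*
$$\mathbb E\,\big\|\mathrm{Tr}_{\mathfrak F}\big(\mathbf W\,\Gamma(u\otimes1)\big)\big\|_2^2\le4^N(N+n)^{4n^2}\sup_\gamma\Phi_\gamma(\mathbf W).$$

**Proof.** We use skew Howe duality [Ho]. As a representation of $U(N)\times U(n)$,
$$\mathfrak F=\bigoplus_{\mathbf k}\mathcal V_{\mathbf k}\otimes\mathcal M_{\mathbf k},\qquad N\ge k_1\ge\dots\ge k_n\ge0 .$$
Here $\mathcal M_{\mathbf k}$ is irreducible with highest weight $\mathbf k$, and $\mathcal V_{\mathbf k}$ is the irreducible representation whose Young diagram has column lengths $k_i$. Let $X_{\mathbf k}$ be the partial trace over $\mathcal M_{\mathbf k}$ of the $\mathbf k$-th diagonal block of $\mathbf W$. By Schur orthogonality, the expectation equals
$$\sum_{\mathbf k}\|X_{\mathbf k}\|_2^2/\dim\mathcal V_{\mathbf k}.$$

Let $\phi$ be a unit highest weight vector of $\mathcal M_{\mathbf k}$. For $v\in U(n)$, let $E_v$ be the projection onto $\mathcal V_{\mathbf k}\otimes v\phi$. The identity on $\mathcal M_{\mathbf k}$ equals $\dim\mathcal M_{\mathbf k}\int|v\phi\rangle\langle v\phi|\,dv$, so
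$$\|X_{\mathbf k}\|_2\le\dim\mathcal M_{\mathbf k}\,\sup_v\|E_v\mathbf WE_v\|_2 .$$
Let $v_i$ be the columns of $v$. On the range of $E_v$ there are exactly $k_i$ particles in $\mathbb C^N\otimes v_i$. For $\gamma=\sum_i(k_i/N)|v_i\rangle\langle v_i|$, the operator $\varrho_\gamma$ therefore acts on this range as the scalar
$$p_{\mathbf k}=\prod_i(k_i/N)^{k_i}(1-k_i/N)^{N-k_i}\ge(N+1)^{-n}\prod_i\binom N{k_i}^{-1}.$$
Hence $\|E_v\mathbf WE_v\|_2^2\le p_{\mathbf k}^{-1}4^N\Phi_\gamma(\mathbf W)$.

With $l_i=k_i+n-i$, the dimension formula reads
$$\dim\mathcal V_{\mathbf k}=\prod_{i<j}(l_i-l_j)\prod_{i=1}^n\frac{(N+i-1)!}{l_i!\,(N+n-1-l_i)!}\ge(N+n)^{-n^2}\prod_i\binom N{k_i}.$$
Finally, Weyl's formula gives $(\dim\mathcal M_{\mathbf k})^2\le(N+n)^{n^2}$, and there are at most $(N+1)^n$ values of $\mathbf k$. ∎

### 2.4 Bad histories have small norm

The factor $4^N$ in Lemma 2.3 is the price for controlling all states at once. It does not grow with time, and the following estimate beats it. We prove this estimate in Section 3.3.

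**Proposition 2.4.** *For every $K>0$ there are $\tau$ and $J$ such that, for large $N$,*
$$\Phi_\gamma(\mathbf W)\le e^{-KN}$$
*for all $\gamma$, all labellings, all bad histories and all patterns of at most $2JL$ faults.*

**Proof of Proposition 2.1.** Since $n=O(N^{1/4})$, we have $(N+n)^{4n^2}=e^{o(N)}$. By (2.3), Lemma 2.3 and Proposition 2.4,
$$\mathbb E\|W_\varphi\|\le2^Ne^{-KN/2+o(N)}.$$
Take $K=2\log(2|\mathcal L|)+6$. Integrate over $\mu_N$, and sum over the at most $|\mathcal L|^NN^C$ pairs of a labelling and a bad history. The result has expectation at most $e^{-2N}$. By Markov's inequality it is at most $e^{-N}$ with probability at least $1-e^{-N}$. Lemma 2.2 completes the proof. ∎

## 3 Analysis of the open system

### 3.1 The scattering automorphism

Consider one cell of type $\alpha$. We embed its chain in $\mathfrak A_\alpha$ by
$$a_{i,k}=a_i\big(\delta^{-1/2}1_{((k-1)\delta,k\delta]}\big).$$
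A matrix $\gamma$ is then an operator on $L^2(\mathbb R)$, extended by zero, and $\omega_\gamma$ restricts to the quasi-free state of the chain.

Let $\mathbf U_j$ be the time-ordered product of the steps $R_kBe^{-i\delta H_\alpha}$ with $(j-1)\tau<k\delta\le j\tau$. It is even, and it acts only on the memory of the cell and on the chain in the $j$-th time window. For $g\in L^1\cap L^2$ define the outgoing field
$$b_i(g)=a_i(g)-\sqrt{2\kappa}\int\overline{g(t)}\,\hat c_i(t)\,dt.\tag{3.1}$$
By a *step function* we mean one with finitely many jumps, all at dyadic points, and with compact support in $(-\infty,0]$.

**Lemma 3.1.** *As $\tau\to\infty$ and $\delta\to0$, independently of each other, we have in norm*
$$\mathbf U_0^*c_i\mathbf U_0\to\hat c_i(0),\qquad\mathbf U_0^*a_i(g)\mathbf U_0\to-b_i(g)$$
*for every step function $g$.*

**Proof.** Let $c_i[k]$ be the Heisenberg evolution of $c_i$ up to and including step $k$. After that step, $d_i$ has evolved into $a_{i,k}$. For all steps but the first we therefore have
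$$c_i[k]=re^{-i\delta E_i}c_i[k-1]-i\delta F_i(c[k-1])+r'a_{i,k-1}+O(\delta^2),$$
$$\mathbf U_0^*a_{i,k}\mathbf U_0=-r\,a_{i,k-1}+r'c_i[k-1]+O(\delta^{3/2}).$$
Set $c_i(t)=c_i[\lfloor t/\delta\rfloor]$, which has norm one. Summing the first recursion gives, for $-\tau\le t\le0$,
$$c_i(t)=c_i^0(t)-i\int_{-\tau}^te^{-(\kappa+iE_i)(t-s)}F_i(c(s))\,ds+O\big(\sqrt\delta+e^{-\kappa(t+\tau)}\big).$$
Here the linear terms are compared using $\|a_i(g)\|=\|g\|_2$. The solution $\hat c$ satisfies the same equation, and $F$ has Lipschitz constant $27\kappa/28$ on the ball of radius $3/2$. Gronwall's inequality gives
$$\|c_i(t)-\hat c_i(t)\|\le C\big(\sqrt\delta+e^{-\kappa(t+\tau)/28}\big),$$
with $C$ independent of $\tau$ and $\delta$. This proves the first limit. For the second, multiply the second identity by $\sqrt\delta\,\bar g$, sum over $k$, and use $r'\sqrt\delta=\sqrt{2\kappa}\,\delta+O(\delta^2)$. ∎

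It follows that the $\hat c_i(0)$ satisfy the CAR. By translation covariance and density, so do the $b_i(g)$. Thus $\sigma_\alpha(a_i(g))=b_i(g)$ defines a $*$-endomorphism of $\mathfrak A_\alpha$ that commutes with $\theta_t$. Let $\mathfrak A_\alpha^-$ be the subalgebra over $L^2(\mathbb R_-)\otimes\mathbb C^m$. It contains $\hat c_i(t)$ for $t\le0$, so $\sigma_\alpha$ maps it into itself.

**Lemma 3.2.** *$\sigma_\alpha$ is an automorphism of $\mathfrak A_\alpha$.*

**Proof.** Let $\overline{g(s)}=e^{-(\kappa-iE_i)(s-t)}1_{s>t}$. Inserting (1.2) in (3.1) and using Fubini's theorem gives
$$\hat c_i(t)=-\sqrt{2\kappa}\,b_i(g)+i\int_t^\infty e^{-(\kappa-iE_i)(s-t)}F_i(\hat c(s))\,ds .$$
The first term has norm one. This is again a contraction equation in the ball of radius $3/2$, and it is solved by iteration within the range of $\sigma_\alpha$. So $\hat c_i(t)$ lies in that range, and by (3.1) so do the generators of $\mathfrak A_\alpha$. ∎

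**Remark.** Let $\theta^V$ be the perturbation of $\theta$ by $V_\alpha$, written in terms of $c^0(0)$. This is the dynamics of the cell coupled to its reservoirs. By Duhamel's formula, $\theta_{-t}\theta^V_t(c^0_i(0))$ is the value at time $0$ of the solution of (1.2) with the integral starting at $-t$. It converges to $\hat c_i(0)$ by the same Gronwall argument. For a Fermi–Dirac function $f$, the perturbed KMS state $\omega^V$ is $\omega_f$-normal, and $\omega_f$ is mixing under $\theta$ [BR]. Hence
$$\omega^V(A)=\omega^V(\theta^V_tA)=\lim_{t\to\infty}\omega^V(\theta_t\hat A)=\rho^\alpha_f(A),$$
as claimed in Section 1.1.

### 3.2 Invariant quasi-free states

**Proposition 3.3.** *Let $0\le\gamma\le1$ act on $L^2(\mathbb R_-)$. Suppose that $\omega_\gamma\circ\sigma_\alpha=\omega_\gamma$ on $\mathfrak A_\alpha^-$ for $\alpha=\mathcal R$ and for $\alpha=\mathcal S$. Then $\gamma$ is the compression of some $f\in\mathcal F$.*

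**Proof.** *Step 1: the reservoir makes $\gamma$ stationary.* We write $\tilde g(y)=\int e^{iyt}g(t)\,dt$. For the type $\mathcal R$ we have $b(g)=a(\mathsf sg)$, where $\mathsf s$ multiplies $\tilde g$ by the Blaschke factor
$$\mathsf s(y)=\frac{y-E+i\kappa}{y-E-i\kappa}.$$
Thus $\langle\mathsf sg,\gamma\,\mathsf sg'\rangle=\langle g,\gamma g'\rangle$ on $L^2(\mathbb R_-)$. We argue as in the Brown–Halmos characterization of Toeplitz operators. The forms $\langle\mathsf s^qg,\gamma\,\mathsf s^qg'\rangle$ are consistent on the increasing subspaces $\mathsf s^{-q}L^2(\mathbb R_-)$, whose union is dense in $L^2(\mathbb R)$. They define an operator between $0$ and $1$ that commutes with $\mathsf s$. Since the function $\mathsf s$ is injective, this operator is $f(i\partial_t)$ for a measurable $f:\mathbb R\to[0,1]$, and $\gamma$ is its compression.

From now on $\alpha=\mathcal S$. The states $\omega_f$ and $\omega_f\circ\sigma_{\mathcal S}$ are $\theta$-invariant and agree on $\mathfrak A^-_{\mathcal S}$. So they agree on $\mathfrak A_{\mathcal S}$.

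*Step 2: an exchange relation.* Wick's theorem gives $\omega_f(Xa_i((1-f)g))=\omega_f(a_i(fg)X)$ for every odd $X$. Apply this to $\sigma_{\mathcal S}^{-1}X$ and use invariance. We get
$$\omega_f\big(X\,b_i((1-f)g)\big)=\omega_f\big(b_i(fg)\,X\big).\tag{3.2}$$
Choose indices with $v_{ijkl}\ne0$, and take $X=a_l^*(g_1)a_k^*(g_2)a_j(g_3)$. Here $\tilde g_1,\tilde g_2,\tilde g_3$ are the indicators of bounded intervals, the third disjoint from the first two. Then there are no contractions within $X$.

*Step 3: the collision kernel.* Iterating (1.2) expands $\hat c_i(0)$ in a series indexed by ternary trees. A tree with $q$ vertices gives integrals, over negative times attached to the vertices, of monomials of degree $2q+1$ in $c^0$ and $c^{0*}$. The times decrease away from the root, and each letter carries the time of its vertex. There are at most $(27/4)^q$ such trees, so their total weight is at most $(27/28)^q$.

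In each monomial, mark in all possible ways three letters $c_l^0(t_1)$, $c_k^0(t_2)$, $c_j^0(t_3)^*$. Replace them by the number
$$\overline{\chi_l(t_1+s_1)}\;\overline{\chi_k(t_2+s_2)}\;\chi_j(t_3+s_3),$$
and apply $\omega_f$ to the remaining letters, with the sign prescribed by Wick's theorem. The sum is a function $G(s_1,s_2,s_3)$ supported in $[0,\infty)^3$. It is integrable because $\sum_q(2q+1)^3(27/28)^q<\infty$. By Wick's theorem,
$$\omega_f(\hat c_i(t)X)=\int G(t-s_1,t-s_2,t-s_3)\,((1-f)g_1)(s_1)\,((1-f)g_2)(s_2)\,\overline{(fg_3)(s_3)}\,d^3s .$$
The same formula, with $f$ and $1-f$ exchanged, gives $\omega_f(X\hat c_i(t))$. The sign is the same: moving $X$ across an odd monomial and reversing the three contractions each contribute a factor $-1$.

The function $G$ is not zero. To see this, let $s_1,s_2,s_3\in[s/2,s]$ with $s$ small. The tree with one vertex contributes
$$\pm i\,v_{ijkl}(2\kappa)^{3/2}\min(s_1,s_2,s_3)+O(s^2).$$
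In every larger tree, at least two vertices lie on the paths from the root to the marked letters. Their times are confined to $[-s,0]$, so these trees together contribute $O(s^2)$.

The Fourier transform $\tilde G$ is the continuous boundary value of a bounded holomorphic function on a product of half-planes. In one variable, such a boundary value vanishes either identically or only on a null set. Applying this in each variable, we find that $\tilde G\ne0$ almost everywhere.

*Step 4: detailed balance.* Write $y_4=y_1+y_2-y_3$ and $f_q=f(y_q)$. The term $a_i(g)$ in (3.1) does not contribute to $\omega_f(b_i(g)X)$. So, with a constant $c\neq0$,
$$\omega_f(b_i(g)X)=c\int\tilde G(y_1,y_2,-y_3)\,\overline{\tilde g(y_4)}\,\tilde g_1(y_1)\tilde g_2(y_2)\tilde g_3(y_3)\,(1-f_1)(1-f_2)f_3\,d^3y .$$
For $\omega_f(Xb_i(g))$ the last factor is $f_1f_2(1-f_3)$. Both formulas extend by continuity to all $g\in L^2$. Insert them in (3.2), with $\tilde g=1$ on a large interval. Varying the three intervals and using $\tilde G\neq0$, we obtain
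$$f_1f_2(1-f_3)(1-f_4)=(1-f_1)(1-f_2)f_3f_4\quad\text{for almost all }(y_1,y_2,y_3).\tag{3.3}$$
By Lemma A.1, $f\in\mathcal F$. ∎

### 3.3 Proof of Proposition 2.4

**Choice of tests.** The operators $0\le\gamma\le1$ on $L^2(\mathbb R_-)$ form a weakly compact set, on which $\gamma\mapsto\omega_\gamma(X)$ is continuous for each $X\in\mathfrak A^-_\alpha$. Let $\mathcal K$ be the closed subset defined by
$$\max_\ell\big|\rho_\gamma^{\alpha_\ell}(A_\ell)-\rho_f^{\alpha_\ell}(A_\ell)\big|\ge\varepsilon/2\quad\text{for all }f\in\mathcal F .$$
Call *local* an even self-adjoint polynomial in fields smeared with step functions. Such elements are dense in the even self-adjoint part of $\mathfrak A^-_\alpha$.

By Proposition 3.3 and compactness, there are $\eta>0$ and a finite set $\mathcal Q$ of pairs $(\alpha,Q)$, with $\alpha\in\{\mathcal R,\mathcal S\}$ and $Q$ local, such that every $\gamma\in\mathcal K$ satisfies
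$$\omega_\gamma(\sigma_\alpha Q-Q)\ge\eta\quad\text{for some }(\alpha,Q)\in\mathcal Q.\tag{3.4}$$

Choose $\zeta\le\min(1,\eta/2,\varepsilon/12)$ such that $4\zeta/\eta\le e^{-2K/p}$. For each $Q$, and each $A=A_\ell$, choose local elements $Q'$ and $A'$ within $\zeta/2$ of $\sigma_\alpha Q$ and $\hat A$. Write $X^{(j)}=\theta_{j\tau}X$. By Lemma 3.1 we can fix $\tau$ such that all test functions are supported in $[-\tau,0]$ and, for small $\delta$,
$$\|\mathbf U_j^*Q^{(j)}\mathbf U_j-Q'^{(j)}\|\le\zeta,\qquad\|\mathbf U_j^*A\,\mathbf U_j-A'^{(j)}\|\le\zeta.\tag{3.5}$$
The sign in Lemma 3.1 disappears because $Q$ is even. For small $\delta$, the operators $Q^{(j)}$, $Q'^{(j)}$ and $A'^{(j)}$ belong to the algebra of the chain in the $j$-th window. In the rest of the proof, constants do not depend on $J$, which is chosen last.

**A law of large numbers.** Let $X$ be one of these finitely many local elements. For $\mathcal J\subset\{1,\dots,J\}$ put $\bar X=|\mathcal J|^{-1}\sum_{j\in\mathcal J}X^{(j)}$. Then, for every covariance $\gamma$,
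$$\omega_\gamma\big((\bar X-\omega_\gamma(\bar X))^2\big)\le C/|\mathcal J|.\tag{3.6}$$
Indeed, $X$ is even, so each term of the covariance of $X^{(j)}$ and $X^{(k)}$ has at least two contractions between the two windows. For $j\neq k$ the covariance is therefore at most
$$C\sum_{g,g'}|\langle g(\cdot-j\tau),\gamma\,g'(\cdot-k\tau)\rangle|^2,$$
the sum running over the test functions of $X$. The translates of $g'$ are orthogonal, so the sum over $k$ is bounded by Bessel's inequality.

**A dichotomy.** Fix $\gamma$ and a bad history, and let $M_\ell^{(j)}$ be the value of $M_\ell$ on $\Pi_j$. Let $\gamma_j$ be the covariance of $\omega_\gamma\circ\theta_{j\tau}$ on the negative half-line. Suppose that $\Pi_j\le P_\varepsilon$. Either $\gamma_j\in\mathcal K$, and (3.4) applies to it. Or $\gamma_j\notin\mathcal K$, and then, for some label,
$$\Big|M_\ell^{(j)}-\frac{N_\ell}N\rho^{\alpha_\ell}_{\gamma_j}(A_\ell)\Big|>\varepsilon/2 .$$
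Hence there is a set $\mathcal J$ with $|\mathcal J|\ge\varepsilon J/(4|\mathcal Q|+8|\mathcal L|)$ on which one of the following holds.

- (a) For one pair $(\alpha,Q)\in\mathcal Q$, we have $\omega_{\gamma_j}(\sigma_\alpha Q-Q)\ge\eta$ for all $j\in\mathcal J$.
- (b) For one label and one sign, we have $\pm\big(M_\ell^{(j)}-\frac{N_\ell}N\rho^{\alpha_\ell}_{\gamma_j}(A_\ell)\big)\ge\varepsilon/2$ for all $j\in\mathcal J$.

**Factorization.** By Fourier inversion in the numbers defining a macrostate, each $\Pi_j$ is an average of operators of the form $(\text{phase})\prod_xD_{x,j}$. Here $D_{x,j}$ is an even unitary on the orbitals of the cell $x$. Thus $\mathbf W$ is an average of operators $(\text{phase})\prod_x\mathbf W_x$. Each $\mathbf W_x$ is unitary and of definite parity, and for a cell that is not faulty,
$$\mathbf W_x=D_{x,J}\mathbf U_J\cdots D_{x,1}\mathbf U_1 .$$
At most $8JL=o(N)$ cells are faulty. Also $\xi=\prod_x\xi_x$ with even factors. Both $\Phi_\gamma(\mathbf W)^{1/2}$ and $\|\mathbf W\xi\|_2$ are seminorms in $\mathbf W$, and both factorize over the cells on such products. It is therefore enough to estimate products of one-cell quantities, uniformly in the $D_{x,j}$.

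**Case (a).** Let $x$ be a non-faulty cell of type $\alpha$. The operator $Q^{(j)}$ commutes with all factors of $\mathbf W_x$ to the left of $\mathbf U_j$, and $Q'^{(j)}$ commutes with all those to its right. So (3.5) gives
$$\|\mathbf W_x^*\bar Q\,\mathbf W_x-\bar Q'\|\le\zeta .$$
Put $q=\omega_\gamma(\bar Q)$ and $q'=\omega_\gamma(\bar Q')$, so that $q'-q\ge\eta/2$. Put also $\xi_x'=\mathbf W_x^*\xi_x\mathbf W_x$. The factor of $\Phi_\gamma$ belonging to $x$ is the Hilbert–Schmidt product $\langle\xi_x',\xi_x\rangle$. We have
$$(q'-q)\langle\xi_x',\xi_x\rangle=\langle\xi_x',(q'-\bar Q')\xi_x\rangle+\langle\xi_x',(\bar Q'-\mathbf W_x^*\bar Q\mathbf W_x)\xi_x\rangle+\langle(\mathbf W_x^*\bar Q\mathbf W_x-q)\xi_x',\xi_x\rangle .$$
By (3.6), the right side is at most $\zeta+CJ^{-1/2}$. For large $J$, therefore,
$$\langle\xi'_x,\xi_x\rangle\le4\zeta/\eta\le e^{-2K/p}.$$
By H2 there are at least $pN/2$ such cells, and all other factors are at most one. Hence $\Phi_\gamma(\mathbf W)\le e^{-KN}$.

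**Case (b).** Since $\mathbf W$ is a contraction,
$$\Phi_\gamma(\mathbf W)\le\|\xi\mathbf W\|_2\|\mathbf W\xi\|_2\le\|\mathbf W\xi\|_2 .$$
Put $\Theta=4(K+1)/\varepsilon$ and $\vartheta=\pm\Theta/|\mathcal J|$. Before factorizing, we write for $j\in\mathcal J$
$$\Pi_j=e^{-\vartheta NM_\ell^{(j)}}\,\Pi_j\prod_{x\text{ with label }\ell}e^{\vartheta A_x}.$$
For the cells with label $\ell$, the operator $\mathbf W_x$ now contains the additional factors $e^{\vartheta A}$, where $A=A_\ell$.

Suppose that such a cell is not faulty. By (3.5), for large $J$,
$$e^{\vartheta A}\mathbf U_j=\mathbf U_jB_j\,e^{\vartheta A'^{(j)}},\qquad\|B_j\|\le1+2|\vartheta|\zeta ,$$
where $B_j$ acts on the memory and on the $j$-th window. The operator $A'^{(j)}$ commutes with all factors from earlier windows, so we can move its exponential to the far right. Let $\bar\rho$ be the average of $\rho^{\alpha_\ell}_{\gamma_j}(A)$ over $\mathcal J$, so that $|\omega_\gamma(\bar A')-\bar\rho|\le\zeta$. Since $\|\bar A'\|\le2$, estimate (3.6) gives, for large $J$,
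$$\|\mathbf W_x\xi_x\|_2\le e^{2\Theta\zeta}\,\|e^{\pm\Theta\bar A'}\xi_x\|_2\le2\,e^{\pm\Theta\bar\rho+3\Theta\zeta}.$$
A faulty cell with label $\ell$ obeys the same bound up to a factor $e^{2\Theta}$. The cells with other labels contribute the factor one. Using (b) and $\zeta\le\varepsilon/12$, we get
$$\|\mathbf W\xi\|_2\le\exp\big(-N\Theta\varepsilon/2+3N\Theta\zeta+N\log2+o(N)\big)\le e^{-KN}$$
for large $N$. This completes the proof of Proposition 2.4, and of Theorem 1.1. ∎

## A The detailed balance equation

Equation (3.3) is the one-dimensional form of the equation for the equilibria of the Boltzmann equation for fermions [Do]. We solve it without any regularity assumption.

**Lemma A.1.** *If a measurable $f:\mathbb R\to[0,1]$ satisfies (3.3), then it agrees almost everywhere with an element of $\mathcal F$.*

**Proof.** Put $p_d(y)=f(y+d)(1-f(y))$ and $q_d(y)=f(y)(1-f(y+d))$. Then (3.3) says that
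$$p_d(y)q_d(y')=q_d(y)p_d(y').$$
By continuity of translations in $L^1_{\rm loc}$, this holds for every $d$ and almost all $(y,y')$. So the non-negative functions $p_d$ and $q_d$ are linearly dependent, and $f(\cdot+d)-f=p_d-q_d$ has a constant sign. Choose a sequence $d\downarrow0$ along which this sign is the same. The distributional derivative of $f$ then has that sign, so $f$ is monotone.

If $f$ takes only the values $0$ and $1$, we are done. Otherwise let $I$ be the maximal open interval on which $0<f<1$. For $0<d<|I|$ we have $p_d=c(d)q_d$ with $0<c(d)<\infty$. If $I$ had a finite endpoint $y_0$, exactly one of $p_d$ and $q_d$ would vanish on $(y_0-d,y_0)$, which is impossible. So $I=\mathbb R$. The monotone function $\log((1-f)/f)$ then has increments independent of $y$, and is therefore affine. ∎
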